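\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{I}_d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{Generalised Gamma Convolutions on Cones of Banach Spaces\\ and the Spectrum of Matrix Gamma Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
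The Wiener-Gamma characterisation of generalised Gamma convolutions, obtained by P\'erez-Abreu and Stelzer for finite dimensional proper cones, is extended to every closed convex cone in every separable Banach space. One scalar Gamma process serves as the integrator for all distributions. The representation generally needs a centring, which can be replaced by a fixed drift exactly when the cone is regular. The finite dimensional statement, with its logarithmic integrability condition, remains true exactly when the cone has a bounded base. On other proper cones no integral test decides whether the Wiener-Gamma integral exists. A deterministic necessary and sufficient criterion valid on all cones is given, together with an explicit one for the Schatten classes.

The limiting spectral distributions of the $A\Gamma$ and $B\Gamma$ random matrices are also identified, which settles the problem raised in a conjecture of the same authors.
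\end{abstract}

\noindent\textbf{Keywords:} infinite divisibility; cone valued distribution; Thorin measure; L\'evy measure; random matrix.

\noindent\textbf{AMS subject classification:} 60E07; 60B11; 60G51; 60B20; 46B40.

\section{Introduction}

The weak limits of sums of independent Gamma variables form Thorin's class of Generalised Gamma Convolutions (GGC) on $\R_+$; see \cite{Bo92}. Up to a drift, they are the laws of the integrals $\int_0^\infty h(s)\,\dd\gamma_s$, where $\gamma$ is the standard Gamma process and $h\geq0$ satisfies $\int_0^\infty\ln(1+h(s))\,\dd s<\infty$; see \cite{JRY08}. The class on $\R^d$ was introduced in \cite{BMS06}. P\'erez-Abreu and Stelzer \cite[Theorem 4.5]{PS12} obtained the Wiener-Gamma characterisation on a finite dimensional proper cone $K$. Their integrator is the jump measure of a $K$-valued Gamma process whose spherical measure depends on the distribution to be represented, and existence of the integral is again decided by a logarithmic condition. Later work on Thorin measures and on characterisations of the class, such as \cite{BKMS17}, \cite{To25} and \cite{Kl26}, is also finite dimensional.

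Cones of functions and of positive operators behave differently. P\'erez-Abreu and Rosi\'nski \cite{PR07} showed that all infinitely divisible laws on a normal cone have a drift if and only if the cone is regular. Mixtures of dilations of L\'evy measures on Hilbert spaces were studied by Jurek \cite{Ju07}. On a general Banach space, L\'evy measures are defined only implicitly; van Neerven and Riedle \cite{NR24} characterise them on $L^p$ and UMD spaces. We are not aware of an earlier Wiener-Gamma characterisation on infinite dimensional cones.

Our first aim is to prove the characterisation with no assumption on the closed cone, and to find the exact range of validity of its finite dimensional form. The second is to decide when a Wiener-Gamma integral exists. The third concerns the matrix Gamma distributions of \cite{PS12}, whose limiting spectrum is the subject of a conjecture there.

Section 2 fixes notation and recalls facts on infinite divisibility. Section 3 studies integrals of $K$-valued functions against the scalar Gamma process. Theorem \ref{th:exist} gives a deterministic criterion for their existence in any separable Banach space. It is a covering condition, and its necessity rests on two deep theorems on selector processes, due to Talagrand \cite{Ta21} (after Bednorz and Martynek \cite{BM22}) and to Park and Pham \cite{PP24}. Theorem \ref{th:test} shows that a criterion of the form $\int\Phi(h(s))\,\dd s<\infty$ exists if and only if finitely many functionals control the norm on $K$. For this we prove a Dvoretzky-Rogers theorem for arbitrary closed cones.

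Section 4 contains the main results. By Theorem \ref{th:main}, on every closed cone the class $GGC(K)$ is the closure of the finite Gamma convolutions and consists of the laws of
\[
G+\lim_{n\to\infty}\Big(a_n+\int_0^n h(s)\,\dd\gamma_s\Big),\qquad a_n\in K,\quad h:\R_+\to K,
\]
where $G$ is Gaussian in $K\cap(-K)$, and hence zero for proper cones. By Theorem \ref{th:sharp}, the form $a+\int_0^\infty h\,\dd\gamma$ suffices if and only if $K$ is regular, and the logarithmic condition can be imposed as well if and only if $K$ has a bounded base.

Section 5 turns to positive operators and matrices. It gives an explicit description of the GGC on the positive cones of the Schatten classes, and the limiting spectral distributions of the $A\Gamma$ and $B\Gamma$ families in all parameter regimes. For the $A\Gamma$ family with a fixed total mass the limit is a random probability measure.

\section{Preliminaries}

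\subsection{Notation}

Throughout, $B$ is a real separable Banach space with dual $B'$, and $B_0=B\setminus\{0\}$. A \emph{cone} is a non-empty closed convex set $K\subseteq B$ invariant under multiplication by non-negative scalars; $K=B$ is allowed. We write $x\leq_K y$ if $y-x\in K$, and $K'=\{f\in B':f\geq0\text{ on }K\}$. By separability, $K$ is the intersection of countably many half-spaces $\{f\geq0\}$ with $f\in K'$.

The cone is \emph{proper} if $K\cap(-K)=\{0\}$. It is \emph{regular} if every $\leq_K$-decreasing sequence in $K$ converges. It has a \emph{bounded base} if some $f\in B'$ satisfies $f(x)\geq\|x\|$ on $K$. Each of these properties implies the preceding one, and they coincide in finite dimensions.

A series $\sum x_i$ converges unconditionally if and only if all its subseries converge, and if and only if $\sup_{\|f\|\leq1}\sum_{i>n}|f(x_i)|\to0$. In particular, a series with terms in a regular cone converges unconditionally as soon as its finite subsums have a common upper bound for $\leq_K$.

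The standard Gamma process $\gamma$ is the subordinator without drift with L\'evy measure $e^{-r}r^{-1}\dd r$. We put $\gamma(I)=\sum_{s\in I}\Delta\gamma_s$ and $E_1(u)=\int_u^\infty e^{-r}r^{-1}\dd r$.

\subsection{Infinite divisibility in Banach spaces}

A measure $\nu$ on $B_0$ is \emph{finite away from zero} if $\nu(\|x\|>\delta)<\infty$ for all $\delta>0$. Such a measure is a \emph{L\'evy measure} if
\[
f\mapsto\exp\int\big(e^{if(x)}-1-if(x)1_{\{\|x\|\leq1\}}\big)\nu(\dd x)
\]
is the Fourier transform of a probability measure $\Pois(\nu)$ on $B$. An \emph{annulus} is a set $A=\{\delta'<\|x\|\leq\delta\}$ with $0<\delta'<\delta\leq1$, and $A\to0$ means $\delta\to0$, uniformly in $\delta'$. For a finite family $F$ of points of $A$ put
\[
D_A(F)=\sum_{x\in F}x-\int_A x\,\nu(\dd x).
\]
We use the following standard facts; see \cite[Chapter 3]{AG80} and \cite[Chapter 5]{Li86}.
\begin{itemize}
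\item[(I1)] The infinitely divisible laws are the measures $\delta_b*\rho*\Pois(\nu)$ with $b\in B$, $\rho$ centred Gaussian and $\nu$ a L\'evy measure. The triplet $(b,\rho,\nu)$ is unique.
\item[(I2)] If $\nu$ is a L\'evy measure, so is every $\nu'\leq\nu$, and these $\Pois(\nu')$ form a relatively compact set.
\item[(I3)] A weak limit of infinitely divisible laws is infinitely divisible, and the L\'evy measures satisfy $\int\varphi\,\dd\nu_n\to\int\varphi\,\dd\nu$ for bounded continuous $\varphi$ vanishing near $0$. In particular, the restrictions of the $\nu_n$ to $\{\|x\|>\delta\}$ are bounded and tight.
\item[(I4)] Let $\nu$ be finite away from zero and let $\Pi$ be a Poisson process with intensity $\nu$. Then $\nu$ is a L\'evy measure if and only if $D_A(\Pi\cap A)\to0$ in probability as $A\to0$. In that case also $\E\|D_A(\Pi\cap A)\|\to0$.
\end{itemize}
We also need the It\^o-Nisio theorem \cite{IN68}: a series of independent random elements of $B$ which converges in law converges almost surely.

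\section{Wiener-Gamma Integrals in Banach Spaces}

\subsection{Definition}

For a measure $\tau$ on $B_0$ let
\begin{equation}\label{eq:nutau}
\nu_\tau(C)=\int_{B_0}\int_0^\infty1_C(ry)\frac{e^{-r}}{r}\,\dd r\,\tau(\dd y).
\end{equation}
This measure has no atoms. For a Borel function $h:\R_+\to B$, let $\tau_h$ be the restriction to $B_0$ of the image of Lebesgue measure under $h$, and let $\nu_h=\nu_{\tau_h}$. The non-zero vectors $h(s)\Delta\gamma_s$ form a Poisson process $\Pi_h$ with intensity $\nu_h$.

\begin{definition}
The function $h$ is \emph{$\gamma$-integrable} if $\sum_s h(s)\Delta\gamma_s$ converges unconditionally almost surely. The sum is the \emph{Wiener-Gamma integral} $Y^h=\int_0^\infty h\,\dd\gamma$.
\end{definition}

By the one-dimensional theory, the series converges absolutely almost surely if and only if
\begin{equation}\label{eq:log}
\int_0^\infty\ln(1+\|h(s)\|)\,\dd s<\infty.
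\end{equation}
We call $h$ \emph{locally log-integrable} if $h1_{[0,n]}$ satisfies \eqref{eq:log} for every $n$.

\begin{proposition}\label{pr:thorin}
Suppose that $\nu_\tau$ is finite away from zero. Then so is $\tau$, and $\tau$ is determined by $\nu_\tau$. Every $h$ with $\tau_h=\tau$ is locally log-integrable. If $\tau$ is concentrated on $K$, there is such an $h$ with values in $K$.
\end{proposition}

\begin{proof}
We have $\nu_\tau(\|x\|>1)=\int E_1(1/\|y\|)\,\tau(\dd y)$, and $E_1(1/u)/\ln(1+u)$ is bounded away from zero on each half-line $[\delta,\infty)$. Hence $\int_{\|y\|>\delta}\ln(1+\|y\|)\,\tau(\dd y)<\infty$ for all $\delta>0$. This gives the finiteness of $\tau$ away from zero and the local log-integrability.

For a Borel subset $S$ of the unit sphere, the image under the norm of $\nu_\tau$ restricted to $\{x/\|x\|\in S\}$ has density $r^{-1}\int_{y/\|y\|\in S}e^{-r/\|y\|}\tau(\dd y)$. So $\tau$ is determined by uniqueness of Laplace transforms.

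Finally, $\tau$ is a countable sum of finite measures on $K\setminus\{0\}$, each of which is a Borel image of Lebesgue measure on an interval. Place these intervals one after another and put $h=0$ on the rest of $\R_+$.
\end{proof}

\subsection{Existence}

Let $\nu$ be non-atomic and finite away from zero, and let $A$ be an annulus.

\begin{definition}
A \emph{test} on $A$ is a pair $(g,u)$ of a bounded Borel function $g:A\to\R$ and a real number $u$. It \emph{detects} a finite set $F\subseteq A$ if $\sum_{x\in F}g(x)\geq u$. Its \emph{cost} is
\[
\exp\Big(\int_A(e^{g}-1)\,\dd\nu-u\Big).
\]
We denote by $\vartheta_\nu(A)$ the infimum of all $\varepsilon>0$ for which there are finitely many tests, of total cost at most $\varepsilon$, such that each finite $F\subseteq A$ with $\|D_A(F)\|>\varepsilon$ is detected by one of them.
\end{definition}

No random variable enters this definition. The test $(0,0)$ shows that $\vartheta_\nu(A)\leq1$.

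\begin{theorem}\label{th:exist}
(i) A non-atomic measure $\nu$ which is finite away from zero is a L\'evy measure if and only if
\begin{equation}\label{eq:cover}
\lim_{A\to0}\vartheta_\nu(A)=0.
\end{equation}

(ii) A Borel function $h:\R_+\to B$ is $\gamma$-integrable if and only if $\nu_h$ is finite away from zero, satisfies \eqref{eq:cover}, and
\begin{equation}\label{eq:pettis}
\lim_{\delta\to0}\ \sup_{\|f\|\leq1}\int_{\|x\|\leq\delta}|f(x)|\,\nu_h(\dd x)=0.
\end{equation}
\end{theorem}

Covering results for positive infinitely divisible processes were obtained by Bednorz, Martynek and Meller \cite{BMM22}. The tests above treat the positive part and the cancellations together. We use two published theorems. In both, $\xi_1,\dots,\xi_J$ are independent Bernoulli variables with mean $q$. The letter $L$ denotes universal constants, which may change from line to line.

\begin{itemize}
\item[(S1)] (\cite[Theorem 11.12.1]{Ta21}.) Let $q\leq1/2$ and let $T\subseteq\R^J$ be finite with $\E\max_{t\in T}|\sum_jt_j(\xi_j-q)|\leq m$. Then $T\subseteq T_1+T_2$ for finite sets $T_1,T_2$ with the following properties. First, $\E\max_{t\in T_2}\sum_j|t_j|\xi_j\leq Lm$. Second, there are successively finer partitions $\mathcal P_n$ of $T_1$ with $|\mathcal P_0|=1$ and $|\mathcal P_n|\leq2^{2^n}$, such that the cells $P_n(t)$ containing any $t\in T_1$ satisfy
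\[
\sum_{n\geq0}\big(2^{n/2}\sqrt q\,\diam_{2}P_n(t)+2^n\diam_\infty P_n(t)\big)\leq Lm.
\]
(In \cite{Ta21} the $\ell^2$ and $\ell^\infty$ chaining functionals are bounded separately. A common refinement of the two sequences of partitions, shifted by one index, gives this form.)
\item[(S2)] (\cite[Theorem 1.2]{PP24}.) Let $0<q<1$ and $Q(S)=\max_{t\in T}\sum_{j\in S}|t_j|$ for a finite $T\subseteq\R^J$. There is a family $\mathcal I$ of subsets of $\{1,\dots,J\}$ with $\sum_{I\in\mathcal I}q^{|I|}\leq1/2$, such that every $S$ with $Q(S)>L\,\E Q(\{j:\xi_j=1\})$ contains a member of $\mathcal I$.
\end{itemize}

\begin{lemma}\label{le:cover}
Let $\Pi$ be a Poisson process with intensity $\nu$ and $m=\E\|D_A(\Pi\cap A)\|$. Then $\vartheta_\nu(A)\leq L\sqrt m$.
\end{lemma}

\begin{proof}
Let $C\subseteq A$ be a Borel set, $k$ a positive integer, and $v\in(0,k)$ with $\nu(C)\leq v$. The \emph{counting test} $g=\ln(k/v)1_C$, $u=k\ln(k/v)$ detects every $F$ with $|F\cap C|\geq k$, and its cost is at most $(ev/k)^k$. Fix an integer $R\geq6$.

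\emph{Step 1: discretisation.} Choose an integer $k_0$ so large that a counting test of cost at most $1/R$ detects all $F$ with $|F|\geq k_0$. For every sufficiently small $p>0$ there is a Borel partition $C_0,C_1,\dots,C_J$ of $A$ with
\[
\nu(C_0)\leq1/R,\qquad \nu(C_j)=p,\quad\diam C_j\leq1/(Rk_0)\quad(1\leq j\leq J).
\]
Indeed, by separability finitely many disjoint sets of this diameter cover $A$ up to mass $1/(2R)$. As $\nu$ is non-atomic, each can be cut into pieces of mass $p$ and a remainder of mass less than $p$. We take $p\leq1/R$ and $p\nu(A)\leq1/R$.

Add the counting tests for one point in $C_0$ and for two points in each $C_j$, $j\geq1$. The cost so far is at most $1/R+e/R+J(ep/2)^2\leq6/R$. Let $x_j=p^{-1}\int_{C_j}x\,\nu(\dd x)$. If $F$ is not detected and $S=\{j\geq1:F\cap C_j\neq\emptyset\}$, then
\begin{equation}\label{eq:discr}
\Big\|D_A(F)-\sum_{j=1}^J(1_S(j)-p)x_j\Big\|\leq2/R.
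\end{equation}

The variables $\xi_j=1_{\{\Pi\cap C_j\neq\emptyset\}}$ are independent with mean $q=1-e^{-p}\in[p/2,p]$, and
\[
\E\big[D_A(\Pi\cap A)\mid\xi_1,\dots,\xi_J\big]=\frac pq\sum_j(\xi_j-q)x_j.
\]
Thus $\E\|\sum_j(\xi_j-q)x_j\|\leq m$. For each $S\subseteq\{1,\dots,J\}$ choose $f_S$ in the unit ball of $B'$ which norms $\sum_j(1_S(j)-p)x_j$. Let $T$ consist of $0$ and the vectors $(f_S(x_j))_j$, and apply (S1). Writing $0=t^1+t^2$ with $t^i\in T_i$ and replacing $T_i$ by $T_i-t^i$, we may assume $0\in T_1$. This at most doubles $L$.

\emph{Step 2: the set $T_1$.} Put $a_n(v)=2^{n/2}\sqrt p\,\|v\|_2+2^n\|v\|_\infty$. Choose a point in each cell of each $\mathcal P_n$, taking $0$ for $\mathcal P_0$. For $n\geq1$ let $V_n$ be the set of differences between the point of a cell of $\mathcal P_n$ and the point of its parent cell. Then $|V_n|\leq2^{2^n}$, $V_n=\{0\}$ for large $n$, and every $t\in T_1$ can be written as
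\[
t=\sum_{n\geq1}v^n,\qquad v^n\in V_n,\qquad\sum_{n\geq1}a_n(v^n)\leq Lm.
\]
For $v\in V_n\setminus\{0\}$ add the test with $g=2^nv_j/a_n(v)$ on $C_j$, $g=0$ on $C_0$, and $u=\int g\,\dd\nu+R2^n$. Here $|g|\leq1$ and $\int g^2\dd\nu\leq2^n$. Since $e^g-1-g\leq g^2$, these tests together cost at most
\[
\sum_{n\geq1}2^{2^n}e^{-(R-1)2^n}\leq1/R.
\]
An undetected $F$ satisfies $\sum_j(1_S(j)-p)v_j\leq Ra_n(v)$ for all $v\in V_n$, and therefore
\begin{equation}\label{eq:T1}
\sum_j(1_S(j)-p)t_j\leq LRm,\qquad t\in T_1.
\end{equation}

\emph{Step 3: the set $T_2$.} Let $Q(S)=\max_{t\in T_2}\sum_{j\in S}|t_j|$. The union of $R$ independent copies of $\{j:\xi_j=1\}$ contains each index independently with probability $q_R=1-e^{-Rp}\geq Rp/2$. By subadditivity the mean of $Q$ on this union is at most $LRm$. Hence (S2) gives a family $\mathcal I$ of non-empty sets with $\sum_{\mathcal I}q_R^{|I|}\leq1/2$ such that every $S$ with $Q(S)>LRm$ contains one of them.

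For each $I\in\mathcal I$ add the counting test for $|I|$ points in $\bigcup_{j\in I}C_j$. These cost at most
\[
\sum_{I\in\mathcal I}(ep)^{|I|}\leq\sum_{I\in\mathcal I}(2e/R)^{|I|}q_R^{|I|}\leq e/R.
\]
An undetected $F$ has $Q(S)\leq LRm$. Moreover $p\sum_j|t_j|\leq2\E\sum_j|t_j|\xi_j\leq Lm$ for $t\in T_2$. So \eqref{eq:T1} holds for $t\in T_2$ as well.

All tests together cost at most $10/R$. By \eqref{eq:discr} and the choice of $T$, every undetected $F$ satisfies $\|D_A(F)\|\leq2/R+LRm$. Hence $\vartheta_\nu(A)\leq10/R+LRm$ for all integers $R\geq6$. Optimising in $R$ and using $\vartheta_\nu(A)\leq1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
(i) Necessity follows from (I4) and Lemma \ref{le:cover}. Conversely, by the exponential formula for Poisson processes and Markov's inequality, the probability that a test detects $\Pi\cap A$ is at most its cost. So $\mathbb P(\|D_A(\Pi\cap A)\|>\varepsilon)\leq\varepsilon$ for $\varepsilon>\vartheta_\nu(A)$, and (I4) applies.

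(ii) Write $\Pi=\Pi_h$, $\nu=\nu_h$ and
\[
Z_\delta=\sup_{\|f\|\leq1}\ \sum_{x\in\Pi,\ \|x\|\leq\delta}|f(x)|.
\]
Then $h$ is $\gamma$-integrable if and only if $\nu$ is finite away from zero and $Z_\delta\downarrow0$ almost surely. Suppose this holds. For $\|f\|\leq1$,
\[
\exp\Big(-\int_{\|x\|\leq\delta}\big(1-e^{-|f(x)|}\big)\nu(\dd x)\Big)\geq\E e^{-Z_\delta}\to1,
\]
which gives \eqref{eq:pettis}. Since $\|D_A(\Pi\cap A)\|$ is at most $Z_\delta$ plus the supremum in \eqref{eq:pettis}, (I4) and (i) give \eqref{eq:cover}.

For the converse we use the symmetrisation argument of Gin\'e and Zinn \cite{GZ84}. Let $\Pi'$ be an independent copy of $\Pi$. Given $\Pi\cup\Pi'$, the points are allotted to $\Pi$ and $\Pi'$ by independent fair signs. Jensen's inequality and the contraction principle \cite[Theorem 4.12]{LT91}, applied to the contraction $t\mapsto|t|$, yield
\begin{align*}
\E\sup_{\|f\|\leq1}\sum_{x\in\Pi\cap A}|f(x)|-\sup_{\|f\|\leq1}\int_A|f|\,\dd\nu
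&\leq\E\sup_{\|f\|\leq1}\Big|\sum_{x\in\Pi\cap A}|f(x)|-\sum_{x\in\Pi'\cap A}|f(x)|\Big|\\
&\leq2\,\E\Big\|\sum_{x\in\Pi\cap A}x-\sum_{x\in\Pi'\cap A}x\Big\|\leq4\,\E\|D_A(\Pi\cap A)\|.
\end{align*}
Let the inner radius of $A$ tend to zero. Then \eqref{eq:pettis}, (i) and (I4) show that $\E Z_\delta\to0$.
\end{proof}

\subsection{Integral tests}

We now determine the cones on which Theorem \ref{th:exist}(ii) can be replaced by an integral test. For $K=B$ the next lemma is the Dvoretzky-Rogers theorem \cite{DR50}, and for positive cones of Banach lattices it corresponds to Schlotterbeck's characterisation of $AL$-spaces \cite[Chapter IV]{Sc74}. The proof begins with Pietsch's domination argument.

\begin{lemma}\label{le:DR}
Every unconditionally convergent series with terms in $K$ converges absolutely if and only if there are $f_1,\dots,f_k\in B'$ with
\begin{equation}\label{eq:finite}
\|x\|\leq|f_1(x)|+\dots+|f_k(x)|,\qquad x\in K.
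\end{equation}
A proper cone satisfies \eqref{eq:finite} if and only if it has a bounded base.
\end{lemma}

\begin{proof}
Sufficiency of \eqref{eq:finite} is clear. For necessity, note first that there is $C>0$ with
\begin{equation}\label{eq:summing}
\sum_i\|x_i\|\leq C\sup_{\|f\|\leq1}\sum_i|f(x_i)|
\end{equation}
for all finite families in $K$. Otherwise we could concatenate families for which the left side is $1$ and the supremum is at most $2^{-n}$, $n\geq1$, and obtain a series which converges unconditionally but not absolutely.

On the weak$^*$ compact unit ball of $B'$, the continuous functions $f\mapsto\sum_i(C|f(x_i)|-\|x_i\|)$ form a convex cone. By \eqref{eq:summing} it is disjoint from the open convex cone of strictly negative functions. Separating the two gives a probability measure $\sigma$ on the ball with $\|x\|\leq C\int|f(x)|\,\sigma(\dd f)$ for $x\in K$. Put $\langle x,y\rangle=\int f(x)f(y)\,\sigma(\dd f)$. Then
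\[
\langle x,x\rangle\leq\|x\|^2\leq C^2\langle x,x\rangle,\qquad x\in K.
\]
Suppose that no finite family of functionals satisfies \eqref{eq:finite}. Since $\langle x,\cdot\rangle\in B'$, we can choose unit vectors $x_n\in K$ inductively with $\sum_{j<n}|\langle x_j,x_n\rangle|\leq1$. For a finite set $I$ of indices, $\sum_{n\in I}x_n$ lies in $K$, so its squared norm is at most $3C^2|I|$. Splitting the sum in \eqref{eq:summing} according to the sign of $f(x_n)$ gives
\[
N\leq2C\max_{I\subseteq\{1,\dots,N\}}\Big\|\sum_{n\in I}x_n\Big\|\leq2C^2\sqrt{3N}
\]
for all $N$, a contradiction.

Now let $K$ be proper and satisfy \eqref{eq:finite}, and put $T=(f_1,\dots,f_k)$. Suppose that $Tx_n\to v$ and $Ty_n\to-v$ with $x_n,y_n\in K$. Then $\|x_n+y_l\|\leq\|T(x_n+y_l)\|_1\to0$ as $n,l\to\infty$. So $x_n\to x$ and $y_n\to-x$ for some $x$, whence $x=0$ and $v=0$. Thus the closure of $T(K)$ is a proper cone in $\R^k$. Some linear functional dominates $\|\cdot\|_1$ on it, and composing with $T$ shows that $K$ has a bounded base. The converse is trivial.
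\end{proof}

The following construction will be used twice. Given $x_n\in K\setminus\{0\}$, divide $\R_+$ into consecutive intervals $I_n$ of lengths $l_n\geq\max(1,4^n\|x_n\|^2)$, and put
\begin{equation}\label{eq:block}
h=x_n/l_n\quad\text{on }I_n.
\end{equation}
Since $\gamma(I_n)$ has mean and variance $l_n$,
\begin{equation}\label{eq:blockerr}
\E\Big\|\int_{I_n}h\,\dd\gamma-x_n\Big\|\leq\|x_n\|\,l_n^{-1/2}\leq2^{-n}.
\end{equation}
These errors are almost surely absolutely summable, and all terms within a block are positive multiples of one vector. Hence $h$ is $\gamma$-integrable if and only if $\sum x_n$ converges unconditionally.

\begin{theorem}\label{th:test}
For any cone $K$ the following are equivalent.

(a) $K$ satisfies \eqref{eq:finite} for some $f_1,\dots,f_k\in B'$.

(b) The $\gamma$-integrable functions $h:\R_+\to K$ are those satisfying \eqref{eq:log}.

(c) There is a Borel function $\Phi:K\to[0,\infty]$ such that the $\gamma$-integrable functions $h:\R_+\to K$ are those with $\int_0^\infty\Phi(h(s))\,\dd s<\infty$.
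\end{theorem}

\begin{proof}
By Lemma \ref{le:DR}, (a) implies (b), and (b) clearly implies (c). Assume (c) and put $\psi(x)=\liminf_{l\to\infty}l\Phi(x/l)$, a positively homogeneous function. For $h$ as in \eqref{eq:block},
\[
\int_0^\infty\Phi(h(s))\,\dd s=\sum_nl_n\Phi(x_n/l_n).
\]
If the infimum of $\psi$ over the unit vectors of $K$ were zero, we could make this sum finite with unit vectors $x_n$ and admissible lengths $l_n$. This is impossible, because $\sum x_n$ diverges. So $\psi(x)\geq2c\|x\|$ for some $c>0$.

Let now $\sum x_n$ converge unconditionally, with $x_n\in K\setminus\{0\}$. Choose admissible $l_n$ so large that $l_n\Phi(x_n/l_n)\geq c\|x_n\|$. As $h$ is $\gamma$-integrable, $\sum\|x_n\|<\infty$. Lemma \ref{le:DR} gives (a).
\end{proof}

\section{Generalised Gamma Convolutions on Cones}

\subsection{Definition and closedness}

\begin{definition}\label{def:GGC}
$GGC(K)$ is the class of infinitely divisible laws $\mu$ on $B$ with $\mu(K)=1$ whose L\'evy measure has the form $\nu_\tau$. The measure $\tau$, unique by Proposition \ref{pr:thorin}, is the \emph{Thorin measure} of $\mu$.
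\end{definition}

\begin{remark}\label{re:compare}
(i) In \cite[Definition 4.4]{PS12} the L\'evy measure is required to have the polar form $k_U(r)r^{-1}\dd r\,\alpha(\dd U)$ with $k_U$ completely monotone. This is the same condition. Given the polar form, write $k_U(r)=\int e^{-rz}G_U(\dd z)$ and let $\tau$ be the image of $G_U(\dd z)\alpha(\dd U)$ under $(z,U)\mapsto U/z$. Conversely, disintegrate $\tau$ with respect to $y/\|y\|$. On $\R_+^d$, the description by one Thorin measure is used in \cite{BKMS17}.

(ii) The summands of the It\^o-Wiener-Gamma integral of \cite{PS12}, with parameters $\alpha,\beta$ and scalar integrand $g(s,U)$, form a Poisson process with intensity $\nu_\tau$. Here $\tau$ is the image of $\dd s\,\alpha(\dd U)$ under $(s,U)\mapsto g(s,U)U/\beta(U)$. That integral therefore has the law of $Y^h$ for any $h$ with $\tau_h=\tau$, and the integrability condition of \cite{PS12} is \eqref{eq:log}.
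\end{remark}

\begin{proposition}\label{pr:closed}
$GGC(K)$ is closed under convolution and weak convergence.
\end{proposition}

\begin{proof}
Under convolution, Thorin measures add. Let $\mu_n\in GGC(K)$ converge weakly to $\mu$, and let $\nu_n=\nu_{\tau_n}$ be their L\'evy measures. Then $\mu(K)=1$, and by (I3) $\mu$ is infinitely divisible with some L\'evy measure $\nu$.

Put $\kappa=\int_1^2e^{-r}r^{-1}\dd r$. For a compact set $C$, the set $C^*=\{x/r:x\in C,\ 1\leq r\leq2\}$ is compact, and \eqref{eq:nutau} gives
\[
\kappa\,\tau_n(\{\|y\|\geq\delta\}\setminus C^*)\leq\nu_n(\{\|x\|>\delta\}\setminus C).
\]
By (I3), the restrictions of the $\tau_n$ to $\{\|y\|\geq\delta\}$ are bounded (take $C=\emptyset$) and tight. Prokhorov's theorem and a diagonal argument give a subsequence and a measure $\tau$ on $B_0$ such that $\int\psi\,\dd\tau_n\to\int\psi\,\dd\tau$ for all bounded continuous $\psi$ vanishing near $0$.

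It remains to see that mass of $\tau_n$ escaping to the origin does not contribute to $\nu$. Let $\varphi:B\to[0,1]$ be continuous and vanish outside $\{\varepsilon<\|x\|<R\}$. The function $\psi(y)=\int_0^\infty\varphi(ry)e^{-r}r^{-1}\dd r$ is continuous on $B_0$, and it is bounded both by $\ln(R/\varepsilon)$ and by $E_1(\varepsilon/\|y\|)$. Since $E_1(2u)\leq e^{-u}E_1(u)$,
\[
\int_{\|y\|\leq\delta}\psi\,\dd\tau_n\leq e^{-\varepsilon/(2\delta)}\int E_1\Big(\frac{\varepsilon}{2\|y\|}\Big)\tau_n(\dd y)=e^{-\varepsilon/(2\delta)}\,\nu_n(\|x\|>\varepsilon/2).
\]
This tends to zero with $\delta$, uniformly in $n$. Cutting $\psi$ off continuously near the origin and using monotone convergence for $\tau$, we obtain
\[
\int\varphi\,\dd\nu=\lim_n\int\psi\,\dd\tau_n=\int\psi\,\dd\tau=\int\varphi\,\dd\nu_\tau.
\]
Hence $\nu=\nu_\tau$.
\end{proof}

\subsection{Characterisation of cone valued GGC}

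As in \cite{BMS06} and \cite{PS12}, an \emph{elementary Gamma variable} in $K$ is a fixed vector of $K$ multiplied by a Gamma distributed scalar. For $h:\R_+\to K$ put
\[
\bar h(s)=\big(1-e^{-1/\|h(s)\|}\big)h(s),
\]
with $\bar h(s)=0$ where $h(s)=0$. Note that $\|\bar h\|\leq1$. Centred limits of integrals against a fixed process were used for related classes on the real line in \cite{ALM09}.

\begin{theorem}[Wiener-Gamma characterisation on arbitrary cones]\label{th:main}
Let $K$ be any cone in $B$. For a probability measure $\mu$ on $B$ the following are equivalent.

(i) $\mu\in GGC(K)$.

(ii) $\mu$ is the law of
\begin{equation}\label{eq:rep}
G+\lim_{n\to\infty}\Big(a_n+\int_0^nh\,\dd\gamma\Big),
\end{equation}
where $a_n\in K$, $h:\R_+\to K$ is locally log-integrable, the limit exists almost surely, and $G$ is a centred Gaussian element of $K\cap(-K)$ independent of $\gamma$.

(iii) $\mu$ is a weak limit of laws of finite sums of independent elementary Gamma variables in $K$.

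In (ii) the Thorin measure of $\mu$ is $\tau_h$, and $(a_n)$ can be taken $\leq_K$-decreasing. A function $h:\R_+\to K$ occurs in (ii) for some $\mu$ if and only if $\nu_h$ is finite away from zero and satisfies \eqref{eq:cover}, and the vectors $\int_0^n\bar h\,\dd s$ have an upper bound for $\leq_K$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $(b,\rho,\nu_\tau)$ be the triplet of $\mu$ and let $f\in K'$. The image of $\mu$ under $f$ is infinitely divisible and concentrated on $\R_+$. It therefore has no Gaussian part, no negative jumps, finite variation and a non-negative drift \cite[Section 24]{Sa99}. That is,
\begin{equation}\label{eq:support}
\rho(f=0)=1,\qquad\nu_\tau(f<0)=0,\qquad\int_{\|x\|\leq1}f(x)\,\nu_\tau(\dd x)\leq f(b).
\end{equation}
Countably many such $f$ determine $K$. Hence $\rho$ is concentrated on $K\cap(-K)$, while $\nu_\tau$, and thus $\tau$, is concentrated on $K$.

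Take any $h:\R_+\to K$ with $\tau_h=\tau$, as provided by Proposition \ref{pr:thorin}, and let $\nu_n=\nu_{h1_{[0,n]}}$. By \eqref{eq:nutau}, $\int_{\|x\|\leq1}x\,\nu_n(\dd x)=\int_0^n\bar h\,\dd s$. So
\[
S_n=\int_0^nh\,\dd\gamma-\int_0^n\bar h\,\dd s
\]
has law $\Pois(\nu_n)$. As $\nu_n\uparrow\nu_\tau$, the Fourier transforms converge, and (I2) gives $\Pois(\nu_n)\to\Pois(\nu_\tau)$. The $S_n$ have independent increments, so they converge almost surely by the It\^o-Nisio theorem. The sequence $a_n=b-\int_0^n\bar h\,\dd s$ is decreasing. By \eqref{eq:support}, $f(a_n)\geq0$ for all $f\in K'$, so $a_n\in K$. With $G$ of law $\rho$ we obtain \eqref{eq:rep}.

(ii)$\Rightarrow$(iii). The class $\mathcal T$ of laws in (iii) is closed under convolution and weak convergence, so it is enough to treat each ingredient of \eqref{eq:rep}. For $a\in K$ we have $a\gamma_N/N\to a$, so $\delta_a\in\mathcal T$. There are $K$-valued simple functions $h_k\to h$ with $\|h_k\|\leq2\|h\|$. By pathwise dominated convergence $\int_0^nh_k\,\dd\gamma\to\int_0^nh\,\dd\gamma$, so the law of the limit is in $\mathcal T$.

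Finally, $G$ has the law of a convergent series $\sum g_kx_k$ with independent standard normal $g_k$ and $x_k\in K\cap(-K)$. Each $g_kx_k$ is the limit in law of $(\gamma_Nx_k+\gamma'_N(-x_k))/\sqrt{2N}$, where $\gamma'$ is an independent copy of $\gamma$.

(iii)$\Rightarrow$(i). The variable $\gamma_tx$, $x\neq0$, has Thorin measure $t\delta_x$. Apply Proposition \ref{pr:closed}.

In any representation \eqref{eq:rep}, (I3) shows that the L\'evy measure of $\mu$ is $\nu_h$. Hence $\nu_h$ satisfies \eqref{eq:cover}, and the first part of the proof shows that $b$ is an upper bound of the vectors $\int_0^n\bar h\,\dd s$. Conversely, let $h$ satisfy the stated conditions with an upper bound $b$. Then $\nu_h$ is a L\'evy measure by Theorem \ref{th:exist}, so $S_n$ converges as above, and we may take $a_n=b-\int_0^n\bar h\,\dd s$.
\end{proof}

The next theorem shows that the centring in \eqref{eq:rep} cannot be avoided. Part (a) is the counterpart for GGC of the theorem of P\'erez-Abreu and Rosi\'nski \cite{PR07}, to whom the link between regularity and the existence of a drift is due. Normality of the cone is not assumed here.

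\begin{theorem}\label{th:sharp}
Let $K$ be any cone in $B$.

a) The identity
\[
GGC(K)=\{\mathcal L(a+Y^h):a\in K,\ h:\R_+\to K\text{ is $\gamma$-integrable}\}
\]
holds if and only if $K$ is regular.

b) The identity
\[
GGC(K)=\{\mathcal L(a+Y^h):a\in K,\ h:\R_+\to K\text{ satisfies \eqref{eq:log}}\}
\]
holds if and only if $K$ has a bounded base.
\end{theorem}

\begin{proof}
A $\gamma$-integrable $h$ is locally log-integrable by Proposition \ref{pr:thorin}, and $Y^h=\lim_n\int_0^nh\,\dd\gamma$. By Theorem \ref{th:main}, both right hand sides are contained in $GGC(K)$, and $a+Y^h$ has Thorin measure $\tau_h$.

a) Let $K$ be regular, and represent $\mu\in GGC(K)$ by \eqref{eq:rep} with decreasing $(a_n)$. Then $G=0$ and $a_n$ converges to some $a\in K$. So $\int_0^nh\,\dd\gamma$ converges almost surely. Its limit is an upper bound for all finite subsums of $\sum h(s)\Delta\gamma_s$. By regularity this series converges unconditionally, and $\mu=\mathcal L(a+Y^h)$.

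If $K$ is not regular, it contains a decreasing sequence $(b_n)_{n\geq0}$ which is not Cauchy. Passing to a subsequence, we may assume that $x_n=b_{n-1}-b_n$ satisfies $\|x_n\|\geq\delta>0$. Take $I_n$ and $l_n$ as in \eqref{eq:block}, such that the vectors $y_n=x_n/l_n$ are distinct. By \eqref{eq:blockerr},
\[
b_n+\sum_{k\leq n}y_k\gamma(I_k)=b_0+\sum_{k\leq n}\big(y_k\gamma(I_k)-x_k\big)
\]
converges almost surely. By Proposition \ref{pr:closed} and (I3), the law of the limit is in $GGC(K)$ and has Thorin measure $\sum l_n\delta_{y_n}$.

Suppose this is the law of $a+Y^g$ for a $\gamma$-integrable $g$. Then the disjoint sets $\{g=y_n\}$ have measures $l_n$. As in \eqref{eq:blockerr}, $\int_{\{g=y_n\}}g\,\dd\gamma-x_n\to0$ almost surely. But unconditional convergence forces these integrals to tend to $0$, which contradicts $\|x_n\|\geq\delta$.

b) A cone with a bounded base is regular, so the identity follows from (a) and Theorem \ref{th:test}. Conversely, assume the identity. By (a), $K$ is regular and hence proper. For any $\gamma$-integrable $g:\R_+\to K$, uniqueness of the Thorin measure of $Y^g$ gives $\tau_g=\tau_h$ for some $h$ satisfying \eqref{eq:log}. So $g$ satisfies \eqref{eq:log} too. Theorem \ref{th:test} and Lemma \ref{le:DR} show that $K$ has a bounded base.
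\end{proof}

\begin{example}
Finite dimensional proper cones have a bounded base. In view of Remark \ref{re:compare}, this case of Theorems \ref{th:main} and \ref{th:sharp} corresponds to \cite[Theorems 4.5 and 4.6]{PS12}. The positive cones of $L^1$ and of the trace class also have a bounded base.

The positive cones of $c_0$ and of $\ell^p$, $1<p<\infty$, are regular. They have no bounded base, since $\sum e_n/n$ converges unconditionally but not absolutely. The positive cone of $C[0,1]$ is not regular, as $b_n(t)=t^n$ shows, so there the general form \eqref{eq:rep} is needed.
\end{example}

\section{Positive Definite Operator and Matrix Gamma Distributions}

\subsection{Schatten classes}

Let $1\leq p<\infty$. Let $K$ be the positive cone of a separable space $L^p$, or of the self-adjoint part of the Schatten class $S_p$ over a separable Hilbert space. Then $B'=K'-K'$, and
\begin{equation}\label{eq:mcc}
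\|x\|^p+\|y\|^p\leq\|x+y\|^p,\qquad x,y\in K;
\end{equation}
for operators this is McCarthy's inequality \cite{Mc67}. It implies that $K$ is regular. Independent $K$-valued random elements $X_i$ satisfy Rosenthal's inequality
\begin{equation}\label{eq:ros}
\E\Big\|\sum_iX_i\Big\|^p\leq C_p\Big(\Big\|\sum_i\E X_i\Big\|^p+\sum_i\E\|X_i\|^p\Big).
\end{equation}
In $L^p$ one integrates the scalar inequality. In $S_p$ it is the Burkholder-Rosenthal inequality of Junge and Xu \cite{JX03} with exponent $2p$, applied to $\varepsilon_ie_{i1}\otimes X_i^{1/2}$, where the $\varepsilon_i$ are independent signs and the $e_{i1}$ are matrix units.

\begin{proposition}\label{pr:schatten}
For these cones, $h:\R_+\to K$ is $\gamma$-integrable if and only if
\begin{equation}\label{eq:schatten}
\int_0^\infty\ln\big(1+\|h(s)\|^p\big)\dd s<\infty\quad\text{and}\quad\int_0^\infty\ln\big(1+f(h(s))\big)\dd s<\infty\quad\text{for all }f\in K'.
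\end{equation}
Hence $GGC(K)$ consists of the laws of $a+Y^h$ with $a\in K$ and $h$ satisfying \eqref{eq:schatten}.
\end{proposition}

\begin{proof}
The integral $\int_0^\infty\min(1,(ru)^p)e^{-r}r^{-1}\dd r$ lies between two positive multiples of $\ln(1+u^p)$. So \eqref{eq:schatten} says that $\min(1,\|x\|^p)$ and all $\min(1,f(x))$, $f\in K'$, are $\nu_h$-integrable. By Campbell's theorem this means that $\sum_{x\in\Pi_h}\|x\|^p$ and each $\sum_{x\in\Pi_h}f(x)$ are almost surely finite. Necessity now follows from \eqref{eq:mcc}.

Assume \eqref{eq:schatten}. Let $A_k=\{1/k<\|x\|\leq1\}$ and $Y_k=\sum_{x\in\Pi_h\cap A_k}x$. The vectors $\int_{A_k}x\,\nu_h(\dd x)$ are bounded by the uniform boundedness principle. Apply \eqref{eq:ros} to the binomial approximations of the compound Poisson variable $Y_k$ and use Fatou's lemma. This gives
\[
\sup_k\E\|Y_k\|^p\leq C_p\sup_k\Big(\Big\|\int_{A_k}x\,\nu_h(\dd x)\Big\|^p+\int_{A_k}\|x\|^p\nu_h(\dd x)\Big)<\infty.
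\]
By \eqref{eq:mcc}, $\|Y_l-Y_k\|^p\leq\|Y_l\|^p-\|Y_k\|^p$ for $k<l$. Thus $\|Y_k\|$ increases to an almost surely finite limit and $Y_k$ converges. Only finitely many points of $\Pi_h$ have norm greater than $1$, so regularity gives unconditional convergence. The last assertion is Theorem \ref{th:sharp}(a).
\end{proof}

\subsection{The spectrum of the $A\Gamma$ and $B\Gamma$ distributions}

Let $d\geq2$ and $n\in\{1,\dots,d-1\}\cup(d-1,\infty)$. Let $W_1,W_2,\dots$ be independent Wishart matrices with $\E e^{-\tr(\Theta W_i)}=|\Id+2\Theta|^{-n/2}$, and put $U_i=W_i/\tr W_i$. Let $J_1,J_2,\dots$ be the jumps on $(0,\omega]$ of an independent standard Gamma process. For a positive definite matrix $\Sigma$ set
\[
M=\Sigma^{1/2}\Big(\sum_iJ_iU_i\Big)\Sigma^{1/2}.
\]
This is the GGC whose Thorin measure is $\omega$ times the law of $\Sigma^{1/2}U_1\Sigma^{1/2}$. For $n=2\eta>d-1$, the density of $U_1$ is proportional to $|U|^{\eta-(d+1)/2}$, so $M$ has the distribution $A\Gamma_d(\eta,\Sigma)$ of \cite{PS12} with total mass $\omega_{d,\eta}=\omega$. For an integer $n=q\leq d$, $\omega=d$ and $\Sigma=\Id$, it has the distribution $B\Gamma_d(q,1)$.

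We let $n,\omega,\Sigma$ depend on $d$ and write $\lambda_d=d/n$. We assume that $\Sigma$ stays bounded in operator norm and that its empirical spectral distribution converges to a law $\sigma$ with moments $s=(s_k)$. For a real sequence $\kappa=(\kappa_p)_{p\geq1}$ put
\[
m_p(\kappa,s)=\sum_{\pi\in NC(p)}\ \prod_{V\in\pi}\kappa_{|V|}\prod_{V\in\pi^c}s_{|V|},
\]
where $NC(p)$ is the set of non-crossing partitions and $\pi^c$ is the Kreweras complement. If $|\kappa_p|\leq C^pp!$, at most one law has these moments, and we call it $\Lambda(\kappa,\sigma)$. It is the free multiplicative convolution of $\sigma$ with the law whose free cumulants are $\kappa$; see \cite[Lecture 14]{NS06}. Finally, let $T_p(\omega)=\sum_{u\leq\omega}(\Delta\gamma_u)^p$ and $0^0=1$.

\begin{theorem}\label{th:spectrum}
Let $d\to\infty$ and $\lambda,c\in[0,\infty)$. In each case below, the empirical spectral distribution of $X_d$ converges in law, as a random probability measure, to $\Lambda(\kappa,\sigma)$.

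a) If $\omega\to0$ and $\lambda_d\to\lambda$, take $X_d=dM/\tr(\Sigma^{-1}M)$ and $\kappa_p=\lambda^{p-1}$.

b) If $\omega\to\omega_0\in(0,\infty)$ and $\lambda_d\to\lambda$, take $X_d=dM$ and $\kappa_p=\lambda^{p-1}T_p(\omega_0)$.

c) If $\omega\to\infty$ and $\lambda_d\to\lambda$, take $X_d=(dM-\omega\Sigma)/\sqrt\omega$, with $\kappa_1$ standard normal, $\kappa_2=\lambda$ and $\kappa_p=0$ for $p\geq3$.

d) If $\lambda_d\to\infty$ and $\lambda_d/\omega\to c$, take $X_d=(dM-\omega\Sigma)/\sqrt{\omega\lambda_d}$, with $\kappa_1=0$ and $\kappa_p=\Gamma(p)c^{p/2-1}$ for $p\geq2$.
\end{theorem}

\begin{proof}
Let $a$ be the divisor in the definition of $X_d$, so that $a=\gamma_\omega$ in (a) and $a=1$ in (b), and put $c_i=J_i/a$. Then $X_d=\Sigma^{1/2}Z\Sigma^{1/2}$ with
\[
Z=t_1\Id+\sum_ic_i(dU_i-\Id),
\]
where $t_1=\gamma_\omega/a$ in (a) and (b), and $t_1=(\gamma_\omega-\omega)/a$ in (c) and (d). For $p\geq2$ let $t_p=\lambda_d^{p-1}\sum_ic_i^p$.

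\emph{Step 1: $t=(t_p)$ converges in law to $\kappa$.} In (a), the $c_i$ sum to one and are independent of $\gamma_\omega$, so $\E\sum c_i^2=\E T_2(\omega)/\E\gamma_\omega^2=1/(1+\omega)\to1$. Moreover $(\sum c_i^2)^{p-1}\leq\sum c_i^p\leq1$. In (b), use that $\gamma$ almost surely does not jump at $\omega_0$. In (c) and (d), use the central limit theorem for $\gamma_\omega$ and the law of large numbers $T_p(\omega)/\omega\to\Gamma(p)$.

In the next two steps we condition on the $J_i$.

\emph{Step 2: removing the normalisation by the trace.} Let $Z'=t_1\Id+\sum_ic_i(W_i/n-\Id)$. We have $W_i/n=\xi_i\,dU_i$, where $\xi_i=\tr W_i/(nd)$ is independent of $U_i$ and has mean $1$ and variance $2/(nd)$. So $Z-Z'=\sum_ic_i(1-\xi_i)\,dU_i$ has independent centred terms. Since $\E\tr(dU_i)^2\leq\E\tr(W_i/n)^2=d(n+d+1)/n$ and $n\geq1$,
\[
\E\frac1d\tr(Z-Z')^2\leq\frac{2}{nd}\Big(1+\frac{d+1}{n}\Big)\sum_ic_i^2\leq\frac{2(d+2)}{d^2}\,t_2.
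\]
As $t_2$ is tight and $\Sigma$ is bounded, the Hoffman-Wielandt inequality allows us to replace $Z$ by $Z'$.

\emph{Step 3: moments.} We use the genus expansion for real compound Wishart matrices \cite{Br08}, \cite{Re11}. Let $H$ be a $d\times l$ matrix of independent standard normal entries, $C$ a real diagonal matrix and $Y=HCH^\top$. Put $\tilde t_k=d^{k-1}\tr C^k$ and $\tilde s_k=d^{-1}\tr\Sigma^k$. The expansion gives
\begin{equation}\label{eq:genus}
\begin{split}
\E\,\frac1d\tr(\Sigma Y)^p&=m_p(\tilde t,\tilde s)+d^{-1}P_p(\tilde t,\tilde s,d^{-1}),\\
\Var\Big(\frac1d\tr(\Sigma Y)^p\Big)&=d^{-2}Q_p(\tilde t,\tilde s,d^{-1}),
\end{split}
\end{equation}
where the polynomials $P_p,Q_p$ depend only on $p$ and involve only indices $k\leq2p$.

For small symmetric $\Theta$, expanding the logarithms of the determinants gives
\[
\ln\E e^{\tr(\Theta Z')}=\sum_{k\geq1}\frac{2^{k-1}}{k}\,d^{1-k}\,t_k\tr\Theta^k.
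\]
The same formula holds for $Y$ with $\tilde t$ in place of $t$. So, for fixed $d$ and $\Sigma$, the left hand sides of \eqref{eq:genus} are polynomials in $\tilde t_1,\dots,\tilde t_{2p}$, and the corresponding quantities for $Z'$ are the same polynomials evaluated at $t$. For $l=2p$ the map $C\mapsto(\tilde t_1,\dots,\tilde t_{2p})$ has a Jacobian of Vandermonde type, so its range has interior points. Hence the two formulae in \eqref{eq:genus} are polynomial identities, and they hold with $(Z',t)$ in place of $(Y,\tilde t)$.

\emph{Step 4: conclusion.} By Step 1, \eqref{eq:genus} and Chebyshev's inequality, the moment sequence of the spectral distribution of $\Sigma^{1/2}Z'\Sigma^{1/2}$ converges in law to $(m_p(\kappa,s))_{p\geq1}$. The pairs formed by the spectral distribution and its moment sequence are therefore tight. By uniform integrability, in any joint limit the second component is the moment sequence of the first. In all four cases $|\kappa_p|\leq C^pp!$ with an almost surely finite $C$; in (b) this follows from $T_p(\omega_0)\leq\gamma_{\omega_0}^p$. So the first component is $\Lambda(\kappa,\sigma)$.
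\end{proof}

\begin{remark}
For the $A\Gamma$ family $\lambda_d<d/(d-1)$, so along subsequences (a)--(c) exhaust all choices of parameters. The total masses proposed in \cite{PS12} fall under (b) for a constant, and under (c) for $d$ and $d\eta$. For the $B\Gamma$ family $\lambda_d/\omega=1/q$, so (c) and (d) are exhaustive.

Let $\Sigma=\Id$. The limit in (a) is the Marchenko-Pastur law. In (c) it is a semicircle law with a Gaussian centre. In (d) it is the semicircle law for $c=0$, and otherwise the Bercovici-Pata image of a standardised Gamma law. For $q=1$ this last case is the real form of the models in \cite{BG05}, \cite{CD05} and \cite{PSa08}.
\end{remark}

Let $\mu_p(\lambda)=\sum_{\pi\in NC(p)}\lambda^{p-|\pi|}$ be the Marchenko-Pastur moments. The conjecture at the end of \cite[Section 5.2]{PS12} proposes that the constants $\Gamma(p)\mu_p$, which govern the trace moments of the $A\Gamma$ L\'evy measure, enter the moments of the mean spectral distribution in the manner of cumulants and lead to its limit. With the Marchenko-Pastur parameter taken as $\lambda=\lim d/(2\eta)$, the precise relation is the following.

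\begin{corollary}
Let $M\sim A\Gamma_d(\eta,\Id)$ with $\omega_{d,\eta}\to\omega_0\in(0,\infty)$ and $d/(2\eta)\to\lambda$. The mean spectral distribution of $dM$ converges weakly to a law with $p$-th moment
\[
\sum_{\pi\in NC(p)}\lambda^{p-|\pi|}\sum_{\rho\geq\pi}\omega_0^{|\rho|}\prod_{V\in\rho}\Gamma(|V|),
\]
where $\rho$ runs over all set partitions of $\{1,\dots,p\}$ coarser than or equal to $\pi$. The coefficient of $\omega_0$ in this polynomial is $\Gamma(p)\mu_p(\lambda)$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:spectrum}(b) the limit is $\E\Lambda(\kappa,\delta_1)$. It is concentrated on $\R_+$, so by Tonelli's theorem its $p$-th moment is $\sum_\pi\lambda^{p-|\pi|}\,\E\prod_{V\in\pi}T_{|V|}(\omega_0)$. The joint cumulant of $T_{k_1}(\omega_0),\dots,T_{k_j}(\omega_0)$ is $\omega_0\Gamma(k_1+\dots+k_j)$, and the moment-cumulant formula gives the stated expression. The terms linear in $\omega_0$ are those in which $\rho$ has one block.
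\end{proof}

\end{document}
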